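\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amssymb,amsmath}
\begin{document}

\title{The exact range of subgraph and cycle growth in complex networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Degree distributions and clustering spectra are used to forecast how fast subgraphs and cycles accumulate in a growing network. Here we determine what these two functions imply when no model is assumed. We find exactly which laws $P(k)\sim k^{-\gamma}$, $C(k)\sim k^{-\alpha}$ and $k_{\max}\sim N^\delta$ can coexist, and show that over all such networks the growth exponent of a subgraph fills an interval. We obtain its upper end for every connected subgraph and its lower end for several large families. For centrally connected subgraphs with an acyclic periphery the mean-field exponent is the exact minimum, apart from a correction at large $\delta$ that we compute. For cycles we determine which lengths must be overrepresented, which may be, and which cannot be.
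\end{abstract}

\maketitle

Small subgraphs are a standard fingerprint of a complex network. Recurring motifs point to functional units in biological and engineered systems \cite{milo}, and short cycles measure how far a network departs from a tree. Since real networks grow, such a fingerprint is useful only if we know how it changes with the number of vertices $N$.

V\'azquez, Oliveira and Barab\'asi \cite{vob}, building on Ref.~\cite{pnas}, addressed this question by linking the neighbors of a degree $k$ vertex independently with probability $C(k)$. For a subgraph made of a center, $n-1$ neighbors and $t$ links among them, and for a cycle of length $h$ when $\alpha<1$, they obtained the density exponents
\begin{equation}
\zeta^0_{nt}=\delta(n-\gamma-\alpha t),\quad
\zeta^0_h=\delta(1-\alpha)(h-h_c),
\label{mf}
\end{equation}
where $h_c=(\gamma-2\alpha)/(1-\alpha)$. A positive exponent means a growing density (Type I), and otherwise the density is predicted to stay bounded (Type II). This way of counting remains in use \cite{book}. Rigorous counts have since been found for configuration, preferential attachment, hidden-variable and geometric models \cite{models}, and extremal bounds are known within hidden-variable ensembles \cite{robust}. Simulations show that degrees and global clustering leave higher-order structure undetermined \cite{ritchie}, and degree correlations are known to bound $C(k)$ \cite{serrano}. Yet, to our knowledge, it has not been determined which subgraph exponents are compatible with given $P(k)$ and $C(k)$, or even when these two laws are compatible with each other.

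In this paper we treat these as extremal problems over all graphs. We prove an exact existence condition, Eq.~(\ref{exist}), and find the largest exponent of every connected subgraph, Eq.~(\ref{lp}). We find the smallest exponent of every centrally connected subgraph whose periphery is a forest, Eq.~(\ref{forest}), and of cycles in a wide range of parameters, Eqs.~(\ref{cases}) and (\ref{even}). The resulting Type I/Type II classification of cycles is complete, and it contains a parity effect that Eq.~(\ref{mf}) misses.

{\it Networks}: Fix $\gamma>2$, $0\le\alpha<2$ and $\delta>0$. We write $a\lesssim b$ for $a\le N^{o(1)}b$, uniformly in $k$, and $a\approx b$ when this holds in both directions. We also write $[x]_+=\max(x,0)$ and
\[
\nu_k=Nk^{1-\gamma},\qquad \tau_k=k^{2-\alpha},\qquad T_k=\nu_k\tau_k .
\]
For $k$ a power of two, let $B_k$ be the set of vertices with degree in $[k,2k)$, and let ${\rm tri}(v)$ count the triangles at $v$. A {\it network} is a sequence of simple graphs, indexed by an unbounded set of $N$, such that $k_{\max}\approx N^\delta$ and, for all powers of two $k\le k_{\max}$,
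\begin{equation}
|B_k|\approx\nu_k,\qquad \sum_{v\in B_k}{\rm tri}(v)\approx T_k\quad(k\ge2).
\label{def}
\end{equation}
These are the laws for $P(k)$ and $C(k)$ in logarithmic bins, and they imply that there are $\approx N$ vertices.

If a connected graph $H$ has $N_H$ copies, not necessarily induced, its exponent is
\[
\zeta=\lim\frac{\ln(1+N_H/N)}{\ln N}.
\]
We call $H$ Type I if $\zeta>0$ and Type II if $\zeta=0$, and denote by $\zeta^-$ and $\zeta^+$ the infimum and supremum of $\zeta$ over all networks. We pass freely to subsequences along which exponents converge. The top bin is $B_K$, and $\nu,\tau,T$ denote the values at $k=K$. We set $s=K^{1-\alpha}$. In constructions and variational formulas $K=N^\delta$.

Our first result is that {\it networks exist if and only if}
\begin{equation}
\delta\le\delta^*=\left\{
\begin{array}{ll}
\dfrac{1}{\gamma-\alpha/2}\,, & \gamma+\alpha<3,\\[3mm]
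\dfrac{1}{\gamma-\min\{1,\alpha(\gamma-1)\}}\,, & \gamma+\alpha\ge3 .
\end{array}\right.
\label{exist}
\end{equation}
For $\alpha>0$ this bound jumps at $\gamma+\alpha=3$. Table~\ref{tab} shows that two of the exponent sets reported in Ref.~\cite{vob} violate it, so they cannot persist as $N\to\infty$ with a fixed prefactor in $C(k)$.

\begin{table}[b]
\begin{tabular}{|l|l|l|l|l|}
\hline
Network & $\gamma$ & $\alpha$ & $\delta$ & $\delta^*$\\
\hline
Co-authorship & 2.4 & 0.0 & 0.6 & 0.42\\
Internet & 2.2 & 0.75 & 1.0 & 0.55\\
Language & 2.7 & 1.0 & 0.40 & 0.59\\
Model & 2.6 & 1 & 0.63 & 0.63\\
\hline
\end{tabular}
\caption{Exponents quoted from Ref.~\cite{vob}, and the largest cutoff exponent allowed by Eq.~(\ref{exist}).}
\label{tab}
\end{table}

The necessity of (\ref{exist}), and all our lower bounds, follow from one property of hub neighborhoods. Put $z(\sigma)=\nu$ if $\gamma+\alpha<3$, and $z(\sigma)=\nu_\sigma$ otherwise. We claim that in every network there are a number $\sigma\ge1$ and sets $Z_v$ of neighbors of the vertices $v\in B_K$, each empty or inducing minimum degree at least $\sigma$, with
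\begin{equation}
\sum_{v\in B_K}|Z_v|\gtrsim \frac T\sigma,\qquad
\Big|\bigcup_v Z_v\Big|\lesssim z(\sigma).
\label{core}
\end{equation}

If $\gamma+\alpha\ge3$, let $U$ be the set of all vertices. Otherwise let $U$ consist of the vertices of degree at least $KN^{-\epsilon}$, where $\epsilon\to0$ slowly, so that $|U|\lesssim\nu$. In this case $T_k$ is an increasing power of $k$, so triangles leaving $U$ are a vanishing fraction of those at $B_K$. In both cases the neighborhoods of the vertices of $B_K$, restricted to $U$, span $\gtrsim T$ edges in total.

The $\sigma$-core of a graph is what remains after repeatedly deleting vertices of degree below $\sigma$. There are $O(\ln N)$ relevant powers of two, so for one of them, $\sigma$, there are $\gtrsim T$ such edges lying in a $\sigma$-core but not in the corresponding $2\sigma$-core. Let $Z_v$ be the vertex set of the $\sigma$-core at $v$. Passing to the $2\sigma$-core removes fewer than $2\sigma$ edges per vertex, which gives the first bound in (\ref{core}). The second holds because the vertices of $Z_v$ lie in $U$ and have degree at least $\sigma$.

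Set $u=\tau/\sigma$. The largest $Z_v$ has $\gtrsim u$ and more than $\sigma$ vertices, so
\begin{equation}
\max(u,\sigma)\lesssim\min(K,z(\sigma)),\qquad \sigma\gtrsim s .
\label{range}
\end{equation}
If $\gamma+\alpha<3$ this gives $\tau\lesssim\nu^2$. Otherwise it gives $\tau\lesssim\sigma\nu_\sigma\lesssim s\nu_s$, that is $K\lesssim\nu_s$, and we also have $\nu\gtrsim1$. These are the conditions (\ref{exist}).

To construct networks, call a graph a {\it piece} if its vertices can be given nominal degrees $\kappa\in[1,N^\delta]$ with the following properties. Actual degrees are $\lesssim\kappa$. For each power of two $k$, the vertices with $\kappa\in[k,2k)$ number $\lesssim\nu_k$, and their values of ${\rm tri}$ sum to $\lesssim T_k$. A {\it module} for $k$ is a piece in which this sum is $\approx T_k$.

Take the disjoint union of a module for each power of two $k\le N^\delta$ and, optionally, one more piece. Choose a power of two $\eta=N^{o(1)}$ such that vertices with $\kappa\in[k,2k)$ have degree below $\eta k$, and attach leaves to raise their degree to $\eta k$. For each power of two $2\le k<\eta$ add $N$ triangles, padded with leaves to degree $k+1$. For each power of two $2\le k\le\eta N^\delta$ add $\lceil\nu_k\rceil$ stars of degree $k$. Since $\gamma>2$, we have used $\approx N$ leaves, and (\ref{def}) holds. Chaining the components through one leaf each makes the network connected without creating cycles.

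It suffices to describe modules at $k=K$. Their parameters will be powers of $K$, and at smaller $k$ we use the same powers of $k$. Every requirement below then reads $k^a\lesssim1$ or $k^a\lesssim N$, so it holds for all $k\le K$ once it holds at $K$. Likewise, every count is bounded by a sum of terms $k^a$ or $Nk^a$, hence by $N$ plus its value at $K$, up to $N^{o(1)}$. We round sizes and ensure divisibility at the cost of bounded factors. A module has $\nu$ {\it hubs} of nominal degree $K$. For $\alpha<1$ its parameters satisfy $u\sigma=\tau$ and $s\le\sigma\le u\le K$.

Module A applies when $\gamma+\alpha\ge3$ and $\alpha<1$. It has two more parameters, $m$ and $b$, subject to
\[
1\le m\le\sigma\le b\le u,\qquad m_0:=\nu u/\nu_\sigma\le m\le\nu .
\]
Let $L$ be a bipartite graph with parts of size $b$, with $\approx b\sigma$ edges and degrees $\lesssim\sigma$. A random one with edge probability $\sigma/b$ will do. Split the hubs into groups of size $m$, and join each group completely to its own new copy of $L$. Do this for $u/b$ independent uniformly random splittings.

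Each hub then has degree $\approx u$ and lies in $\approx\tau$ triangles. The other $\approx\nu u/m\le\nu_\sigma$ vertices get nominal degree $\sigma$, and their triangle counts sum to $\approx T\le T_\sigma$. The basic choice is $\sigma=s$, $b=u=K$ and $m=\max(1,m_0)$. Here $m_0=K^{1-\alpha(\gamma-1)}\le s$, and $m\le\nu$ is exactly (\ref{exist}).

Module B applies when $\gamma+\alpha<3$. Take $u=\min(K,\nu)$, so that $\sigma\le u$ by (\ref{exist}). Ruzsa and Szemer\'edi \cite{rs} constructed, for every $q$, a tripartite graph with $O(q)$ vertices and $q^{2-o(1)}$ edges, each lying in exactly one triangle. Put $q=u/\sigma$, replace each vertex by $\sigma$ twins, and take $\nu/u$ disjoint copies. All vertices are hubs, degrees are $\lesssim u$, each edge lies in $\sigma$ triangles, and there are $\approx(\nu/u)q^2\sigma^3=T$ triangles.

For $\alpha\ge1$ we give each hub $\lceil\tau\rceil$ triangles that share only that hub. The other $\approx T\le N$ vertices get nominal degree one. This completes the proof of (\ref{exist}), which we assume from now on.

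{\it Subgraphs}: Let $H$ be connected, with vertex set $V=\{1,\dots,n\}$. Introduce variables $x_i\in[0,\delta]$ for $i\in V$ and $a_J\ge0$ for nonempty $J\subseteq V$, and put $f(A)=\sum_{J\cap A\ne\emptyset}a_J$. Then {\it the largest exponent of $H$ is attained, and is given by the linear program}
\begin{equation}
\begin{array}{l}
1+\zeta^+=\max f(V)\quad\mbox{subject to}\\[1mm]
\quad f(i)\le1-(\gamma-1)x_i,\\
\quad f(ij)-f(i)\le x_i,\\
\quad f(ijl)\le1+(3-\gamma-\alpha)x_i,
\end{array}
\label{lp}
\end{equation}
for all vertices $i$, all edges $ij$ and all triangles $ijl$ of $H$, in every order. The proof adapts the entropy method \cite{fk} and the normal polymatroid technique of database theory \cite{db}. We give it in full.

Some choice of bins $B_{k_i}$ for the vertices of $H$ accounts for $\gtrsim N_H$ labeled copies. Choose one of these uniformly, let $S(A)$ be the entropy, in base $N$, of the images of the vertices in $A$, and put $x_i=\log_Nk_i$. Then $S(V)\ge\log_NN_H-o(1)$, and by (\ref{def}) $S$ obeys the constraints up to $o(1)$.

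Let $c_{ij}$ be the mutual information of the images of $i$ and $j$, conditioned on those of $1,\dots,j-1$. Associate with $i$ the set $\bigcup_j\{j\}\times[0,c_{ij}]$, and let $a_J$ be the length covered by exactly the sets with $i\in J$. Then
\[
f(A)=\sum_j\max_{i\in A}c_{ij}.
\]
The chain rule gives $f(i)=S(i)$, $f(A)\le S(A)$ and $f(V)\ge\sum_jc_{jj}=S(V)$. Hence $f$ is feasible up to $o(1)$, and taking a limit point bounds $\zeta$ from above. Note that the optimum is at least one, as $a_V=1$, $x_i=0$ is feasible.

Conversely, given an optimum, take sets $\Omega_J$ of size $\lceil N^{a_J}\rceil$ and vertex classes $V_i=\prod_{J\ni i}\Omega_J$. For each edge $ij$, join the elements of $V_i$ and $V_j$ that agree in their common coordinates. Then $|V_i|\approx N^{f(i)}$, and a vertex of $V_i$ has $\approx N^{f(ij)-f(i)}$ neighbors in $V_j$. Triangles arise only over triangles $ijl$ of $H$, each giving $\approx N^{f(ijl)}$. So this graph is a piece with nominal degrees $N^{x_i}$. Each element of $\prod_J\Omega_J$ gives a different copy of $H$, which proves (\ref{lp}).

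Every value between $\zeta^-$ and $\zeta^+$ also occurs. Indeed, adding to a network with exponent $\zeta$ a disjoint maximizing network of size $N^\lambda$, with $0<\lambda<1$, preserves (\ref{def}) and gives the exponent $\max\{\zeta,\lambda(1+\zeta^+)-1\}$.

Now let $H$ be centrally connected: a center joined to all vertices of a periphery $F$, which has $n-1$ vertices and $t$ edges. For $t\ge1$ and $\delta\le1/(\gamma+\alpha)$,
\begin{equation}
\zeta^+=\delta[n-\gamma-\alpha]_+ .
\label{conemax}
\end{equation}
To see this, note that a center in $B_k$ lies in a triangle, so such centers give $\lesssim T_kk^{n-3}$ copies. The bound is reached by the piece made of $T/K^3\ge1$ disjoint cliques of size $K$.

For the lower end, suppose that $\alpha<1$ and that $F$ is a forest, with $c$ components containing an edge and $c_0=n-1-t-c$ isolated vertices. Then {\it the smallest exponent is attained, and equals}
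\begin{equation}
\zeta^-=\left\{
\begin{array}{ll}
{}[\zeta^0_{nt}]_+\,, & \gamma+\alpha\ge3,\\
{}\big[\zeta^0_{nt}+(t-c)[\gamma\delta-1]_+\big]_+\,, & \gamma+\alpha<3 .
\end{array}\right.
\label{forest}
\end{equation}

For $t=0$ this is immediate from the degree law, so let $t\ge1$. Since $\sigma\gtrsim s\to\infty$, we can embed $F$ greedily around $v$. The root of each of the $c$ trees goes anywhere in $Z_v$, each further vertex to an unused neighbor of its parent in $Z_v$, and each isolated vertex to an unused neighbor of $v$. This gives $\gtrsim K^{c_0}|Z_v|^c\sigma^t$ copies. By (\ref{core}) and convexity,
\begin{equation}
N_H\gtrsim\nu K^{c_0}u^c\sigma^t=\nu K^{c_0}\tau^tu^{c-t}.
\label{greedy}
\end{equation}
Here $t\ge c$. By (\ref{range}), $u\lesssim K$ in general and $u\lesssim\min(K,\nu)$ when $\gamma+\alpha<3$. Substituting these values gives the lower bound in (\ref{forest}).

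Module B and the basic module A use exactly these values of $u$. In both, the neighborhood of a hub has $\lesssim u$ non-isolated vertices and degrees $\lesssim\sigma$, so copies centered at hubs obey (\ref{greedy}) as an upper bound. Module A also has $\approx\nu K/m$ other centers. Their neighborhoods have $\lesssim s$ vertices, $\lesssim ms$ edges and degrees $\lesssim s$. They therefore contribute
\[
\lesssim(\nu K/m)s^{c_0}(ms)^cs^{t-c}\le\nu K^{c_0+c}s^t ,
\]
which is no larger. This proves (\ref{forest}).

Thus, for forests, the prediction of Ref.~\cite{vob} holds as a lower bound without any independence assumption, and Eqs.~(\ref{conemax}) and (\ref{forest}) show how far a network can exceed it. Other peripheries behave differently. The modules above are all 3-colorable, so {\it every $H$ that is not 3-colorable has $\zeta^-=0$}, and can be absent altogether. This covers every nonbipartite $F$, however large $\zeta^0_{nt}$ may be. For $\alpha<1$, the only centrally connected subgraph with $n\le5$ whose lower end we have not found is the wheel, in which $F$ is a square.

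{\it Cycles}: Triangles have $\zeta=\delta[3-\gamma-\alpha]_+$ in every network, so let $h\ge4$ and let $N_h$ count all $h$-cycles. The largest exponent does not depend on clustering:
\begin{equation}
\zeta^+=[h-\gamma]_+\min(\delta,1/\gamma).
\label{cmax}
\end{equation}

Put $\theta=N^{\min(\delta,1/\gamma)}$. Counting from the vertex of largest degree, there are $\lesssim N+N\theta^{h-\gamma}$ cycles whose degrees are all $\lesssim\theta$. If $\delta\le1/\gamma$ there are no others. If $\delta>1/\gamma$, there are $\lesssim\theta$ vertices of degree above $\theta$, and they meet $\lesssim\theta^2$ edges. Cut a cycle just before each such vertex. Each resulting path with $l$ vertices has $\lesssim\theta^l$ choices, so these cycles number $\lesssim\theta^h=N\theta^{h-\gamma}$. The bound is reached by a triangle-free piece: $\nu_\theta/\theta$ disjoint $h$-cycles, with each vertex replaced by $\theta$ twins.

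The lower end depends on whether $\alpha\ge1$ or $\alpha<1$.

$\alpha\ge1$: Our modules contain no cycles other than triangles, so $\zeta^-=0$. In view of (\ref{cmax}), the stationary spectrum predicted in Ref.~\cite{vob} is possible here, but it is not forced.

$0\le\alpha<1$: A path with $h-2$ edges in $Z_v$ closes to an $h$-cycle through $v$. Greedy embedding and (\ref{core}) give
\begin{equation}
N_h\gtrsim T\sigma^{h-3}\gtrsim\nu Ks^{h-2},
\label{fan}
\end{equation}
so $\zeta^-\ge[\zeta^0_h]_+$. We will prove that {\it $\zeta^-=[\zeta^0_h]_+$ in each of the cases}
\begin{equation}
\begin{array}{ll}
\mbox{(i)} & \delta\le1/[\gamma+\alpha(h-2)],\\
\mbox{(ii)} & \alpha\ge\max\{1/2,\,1/(\gamma-1)\},\\
\mbox{(iii)} & \gamma\ge3\ \mbox{and $h$ is odd}.
\end{array}
\label{cases}
\end{equation}
We will also prove that {\it for even $h$ and $\alpha\le1/2$},
\begin{equation}
\begin{array}{l}
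\zeta^-=[\log_N\Phi-1]_+,\\[1mm]
\displaystyle\Phi=\min_\sigma\max\Big\{T\sigma^{h-3},\ \sigma^h,\
\Big(\frac{\nu u^2}{z(\sigma)}\Big)^{h/2}\Big\}.
\end{array}
\label{even}
\end{equation}
Here $u=\tau/\sigma$, and $\sigma$ is {\it admissible} in the minimum if $s\le\sigma\le\sqrt\tau$ and $u\le z(\sigma)$. The three terms correspond to cycles through one hub, cycles inside a hub neighborhood, and cycles visiting many hubs.

We begin with the lower bound in (\ref{even}), using the $\sigma$ of (\ref{core}). If $\sigma\le\sqrt\tau$, then (\ref{range}) makes it admissible up to $N^{o(1)}$. If $\sigma>\sqrt\tau$, then (\ref{range}) makes $\sqrt\tau$ admissible. At $\sqrt\tau$ the third term is at most the second, and the first two terms increase with $\sigma$. In either case the largest term at our $\sigma$ is $\gtrsim\Phi$.

By (\ref{fan}), $N_h$ is $\gtrsim$ the first term, which is $\gtrsim\nu K^{h/2}$ because $s\ge\sqrt K$. It remains to treat the cases in which another term exceeds the first by a positive power of $N$.

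If $\sigma^h$ does so, then $\sigma$ exceeds $\sqrt K$ by a power of $N$. We use the Erd\H{o}s--Simonovits theorem \cite{super}: for even $h$ there are $C_1,C_2>0$ such that a graph with $p$ vertices and average degree $d\ge C_1p^{2/h}$ has at least $C_2d^h$ cycles of length $h$. Applied to a nonempty $Z_v$, it gives $N_h\gtrsim\sigma^h$.

If the third term does so, let $M$ be the adjacency matrix of the edges meeting $B_K$. Its rank is $\lesssim\nu$. Testing $M$ on the indicators of $B_K$ and $\bigcup Z_v$ shows that its norm is $\gtrsim(T/\sigma)/\sqrt{\nu z(\sigma)}$. Hence
\[
W={\rm Tr}\,M^h\gtrsim(\nu u^2/z(\sigma))^{h/2}.
\]
We discard degenerate walks as in Ref.~\cite{janzer}. A closed walk that repeats a vertex $v$ splits into closed walks of lengths $l$ and $h-l$, both at least two. Absolute moments of the spectral measure at $v$ are log-convex, so
\[
(M^l)_{vv}(M^{h-l})_{vv}\le(M^2)_{vv}(M^{h-2})_{vv}.
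\]
By H\"older's inequality, the number of degenerate walks is thus
\[
\lesssim K\,{\rm Tr}\,M^{h-2}\lesssim K\nu^{2/h}W^{1-2/h}.
\]
This is $o(W)$, since $W$ exceeds $\nu K^{h/2}$ by a power of $N$. So $N_h\gtrsim W$, and the lower bound follows.

The constructions rely on a simple estimate. In a random splitting of $\nu$ hubs into groups of size $m$, the $e$ edges of a given bounded forest all fall within groups with probability $O((m/\nu)^e)$, as one sees by placing its vertices one at a time. If the edges of an $l$-cycle of hubs are assigned to independent splittings, they therefore all fall within groups with probability $O((m/\nu)^l)$. The exception is when a single splitting is used, where the probability is $O((m/\nu)^{l-1})$.

Module C requires only $u^3\le T$, which implies $u\le\nu$. Take $u/\sigma$ independent random splittings of the hubs into groups of size $\sigma+2$, and make every group a clique. Degrees are $\lesssim u$, and the expected number of $l$-cycles is $O(u^l+T\sigma^{l-3})$, which is $O(T)$ for $l=3$. The number of triples contained in a group is always $O(T)$, and its mean is $\gtrsim\nu^3\min(1,u\sigma/\nu^2)=T$. It is therefore $\approx T$ with probability $N^{-o(1)}$. By Markov's inequality some outcome is a module with
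\begin{equation}
N_h\lesssim T\sigma^{h-3}+u^h .
\label{modC}
\end{equation}
Condition (i) says that $K^h\le Ts^{h-3}$, so the choice $u=K$ is allowed and proves that case.

If $\gamma+\alpha<3$, the third term of (\ref{even}) is $u^h\ge\sigma^h$. It equals the first at $u_*=(\nu\tau^{h-2})^{1/(2h-3)}$, and $\tau\le\nu^2$ gives $\sqrt\tau\le u_*\le\nu$. The optimum is thus $u=\min(K,u_*)$. There $u^h\le T\sigma^{h-3}$, so $u^3\le T$ and (\ref{modC}) attains $\Phi$. Explicitly, for even $h$, $\alpha\le1/2$ and $\gamma+\alpha<3$,
\[
\zeta^-=\max\Big\{\zeta^0_h,\
\frac{h+h\delta[(2-\alpha)(h-2)+1-\gamma]}{2h-3}-1\Big\}.
\]
The balance defining $u_*$ also appears in the sharp comparison of even-cycle and triangle densities of Blekherman {\it et al.} \cite{brrw}, whose extremal graphs are likewise unions of cliques.

For $\gamma+\alpha\ge3$ we return to module A. By Markov's inequality we may take $L$ to have $\lesssim\sigma^h$ cycles of length $h$. A cycle avoiding the hubs lies in one of the $\nu u/(mb)$ copies of $L$. A cycle through $j$ hubs consists of these hubs and $j$ paths in copies of $L$. Given the hubs and the splitting used by each path, there are $\lesssim b^j\sigma^{h-2j}$ choices of paths. The estimate above then shows that some outcome has
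\begin{equation}
N_h\lesssim\frac{\nu u\sigma^h}{mb}
+\sum_{1\le j\le h/2}\sigma^{h-2j}\big[\nu u(mb)^{j-1}+(um)^j\big].
\label{modA}
\end{equation}
The first term is absent for odd $h$, as $L$ is bipartite. The terms $(um)^j$ are absent if $b=u$, as there is then one splitting. The terms with $j\ge2$ are absent if $m=1$.

In case (ii) we have $\alpha\ge1/(\gamma-1)\ge3-\gamma$, and the basic choice has $m=1$. Then $N_h\lesssim\nu s^h+\nu Ks^{h-2}$, and $s^2\le K$ proves that case.

Finally, let $\alpha\le1/2$ and let $\sigma$ be admissible. Then $\sigma^2\ge u$ and $m_0\le\nu$. Also $m_0\le\sigma$, because $\nu u\le K\nu_K\le\sigma\nu_\sigma$. There are two possibilities.

If $m_0>\sigma^2/u$, take $m=m_0$ and $b=\sigma^2/m$. Then (\ref{modA}) gives $N_h\lesssim T\sigma^{h-3}+(um_0)^{h/2}$.

If $m_0\le\sigma^2/u$, take $b=u$ and $m=\min(\nu,\sigma^2/u)$. Then (\ref{modA}) gives $N_h\lesssim T\sigma^{h-3}+\sigma^h$, with the last term absent for odd $h$.

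Since $um_0=\nu u^2/\nu_\sigma$, this completes the proof of (\ref{even}).

For $\gamma\ge3$ the choice $\sigma=s$ falls under the second possibility. This proves (iii) for $\alpha\le1/2$, and (ii) covers $\alpha\ge1/2$. It also reduces (\ref{even}), for $\gamma\ge3$, to
\[
\zeta^-=\max\{0,\ \zeta^0_h,\ \delta(1-\alpha)h-1\}.
\]

We can now classify all cycles with $h\ge4$ for $\alpha<1$. {\it An $h$-cycle is Type II in every network if and only if $h\le\gamma$. It is Type I in every network if and only if}
\begin{equation}
h>h_c,\quad\mbox{or}\quad h\ \mbox{is even and}\ \delta(1-\alpha)h>1 .
\label{class}
\end{equation}
{\it In all other cases both types occur.}

The first statement follows from (\ref{cmax}). For the second, we have found $\zeta^-$ whenever $\gamma\ge3$ or $\alpha\ge1/(\gamma-1)$. In case (ii) the second alternative of (\ref{class}) implies the first, because $s^h\le\nu Ks^{h-2}$. In the remaining region $\gamma+2\alpha<\gamma+2/(\gamma-1)<4$, so $h_c<4$ and (\ref{fan}) makes every length Type I.

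The second alternative in (\ref{class}) is not empty. For $\gamma=5.2$, $\alpha=1/4$ and $\delta=1/4.2$, hexagons are Type I in every network, although $6<h_c$. The intervals can also be wide: for $\gamma=2.2$, $\alpha=0.75$ and $\delta=0.2$, the pentagon exponent takes every value in $[0.11,0.56]$, while Eq.~(\ref{mf}) gives only $0.11$.

Our results show how much of a network's local evolution is fixed by $P(k)$ and $C(k)$. For $\alpha<1$ they force at least the mean-field growth of cycles and of centrally connected subgraphs with a forest periphery. They generally allow much faster growth, and they do not force any subgraph that needs four colors. A forecast sharper than the interval $[\zeta^-,\zeta^+]$ must therefore use further information, such as how triangles share edges.

We have determined exponents only, and we do not claim that the extremal networks are typical. Some lower ends also remain open. Apart from the families treated above, we have not found $\zeta^-$ for 3-colorable subgraphs. For cycles its value, though not its positivity, is open when $\gamma<3$, $\alpha<1/(\gamma-1)$, condition (i) fails, and either $h$ is odd or $\alpha>1/2$. The odd case is close to the comparison of odd-cycle densities left unresolved in Ref.~\cite{brrw}.

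\end{document}
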